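# Mixing of critical affine recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Markov chain $X_n=A_nX_{n-1}+B_n$ on $(\mathbb Z/q\mathbb Z)^d$, where the pairs $(A_n,B_n)$ are i.i.d. with finitely many rational values and the matrices $A_n$ commute. The chain is assumed to be non-degenerate and critical. Criticality holds, for instance, when $A_n$ and $A_n^{-1}$ have the same law. We show that after $t(\ln q)^2$ steps the total variation distance from uniformity converges to an explicit Brownian probability, strictly between $0$ and $1$. The convergence holds along all $q$ coprime to a fixed integer. In particular, there is no cutoff. This settles Hildebrand's cutoff problem for the symmetrized Chung–Diaconis–Graham process, as well as his question about its matrix version.

## 1. Introduction

The subject of this paper is the recursion
$$X_n=A_nX_{n-1}+B_n \pmod q,\qquad n\ge1,\tag{1.1}$$
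on $(\mathbb Z/q\mathbb Z)^d$. Here $X_0=x$, and $(A_n,B_n)$ are independent copies of a pair $(A,B)$ with finitely many values in $GL_d(\mathbb Q)\times\mathbb Q^d$. We fix a positive integer $D$ such that $A$, $A^{-1}$ and $B$ have entries in $\mathbb Z[1/D]$, and $q$ is always coprime to $D$. Unfolding (1.1) and reversing the order of the pairs gives
$$X_n\overset d=R_n:=A_{[n]}x+\sum_{k=0}^{n-1}A_{[k]}B_{k+1},\qquad A_{[k]}=A_1\cdots A_k.\tag{1.2}$$
The uniform distribution is stationary. Its total variation distance from the law of $X_n$, which is non-increasing in $n$, will be denoted by $\Delta_q(n,x)$.

The best understood case is that of a constant multiplier. For $A=2$ and $B$ uniform on $\{-1,0,1\}$, Chung, Diaconis and Graham [6] proved that $O(\ln q\ln\ln q)$ steps suffice. Eberhard and Varjú [9] showed that for almost all odd $q$ there is a cutoff: the distance falls from $1$ to $0$ within a window negligible compared with the mixing time. Other multipliers are treated in [2], and hyperbolic matrices in [8].

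Diaconis [7] asked what happens when $A$ is $2$ or $1/2$ with equal probabilities. Hildebrand [15, 16] proved that the mixing time is then of order $(\ln q)^2$ for all odd $q$. In the questions closing [16], he suggested that cutoff might fail and left this as an open problem. He also proposed the chain driven by a $2\times2$ matrix and its inverse. To our knowledge, these order bounds are the best results so far.

We treat a class of chains containing both examples. It allows any dimension, any number of independent multipliers, and dependence between $A$ and $B$. Our first two assumptions are:

**(A1)** The values of $A$ commute.

**(A2)** No proper affine subspace of $\mathbb Q^d$ is invariant under all the maps $z\mapsto Az+B$.

By (A1), the values of $A$ are simultaneously triangular over $\overline{\mathbb Q}$. The diagonal entries are random algebraic numbers $M^{(1)},\dots,M^{(d)}$. Let $K_i$ be the field generated by the values of $M^{(i)}$.

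For a place $v$ of a number field $K$, let $|\cdot|_v$ be the extension of the usual real or $p$-adic absolute value, raised to the power $[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Then $\prod_v|z|_v=1$ for $z\ne0$, and $h(z)=\sum_v\ln^+|z|_v$ is the Weil height. The last assumption is:

**(A3)** $E\ln|M^{(i)}|_v=0$ for every $i$ and every place $v$ of $K_i$, and no $M^{(i)}$ is almost surely a root of unity.

The first half of (A3) is what we mean by criticality. It is automatic if $A\overset d=A^{-1}$.

Let $(W_{i,v})$ be a centered Brownian motion with the covariance of $(\ln|M^{(i)}|_v)$. Only finitely many of its coordinates are non-zero. Put
$$H_n=\min_i\sum_v\max_{0\le k<n}\ln\big|M^{(i)}_1\cdots M^{(i)}_k\big|_v,\qquad H=\min_i\sum_v\max_{0\le s\le1}W_{i,v}(s).\tag{1.3}$$
These quantities do not change if the fields are enlarged. By Donsker's theorem, $H_n/\sqrt n\overset d\to H$. Our main result, Theorem 3, is that
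$$\Delta_q(n,x)\longrightarrow P(H<t^{-1/2})\qquad\text{when } n/(\ln q)^2\to t.$$
The reason is that the chain becomes uniform when $H_n$ passes $\ln q$. Accordingly, we go through the following cases:

1. $H_n<\ln q$, where $R_n$ is confined to a small set;
2. $H_n>\ln q$ for a single eigenvalue, where most of the work is done;
3. $n\sim t(\ln q)^2$ in general, where the two estimates meet;
4. $A=G^{\pm1}$, where the limit is an explicit series.

## 2. The case $H_n<\ln q$

Only (A1) is used in this section. Let $\mathcal A$ be the $\mathbb Q$-algebra generated by the values of $A$. The $i$th diagonal entry maps $\mathcal A$ onto $K_i$, with kernel $\mathfrak m_i$, say. Since $\bigcap_i\mathfrak m_i$ is nilpotent, these kernels are all the maximal ideals. Thus every composition factor of the $\mathcal A$-module $\mathbb Q^d$ is some $K_i$, on which $A$ acts as multiplication by $M^{(i)}$. The module is faithful, so $\mathfrak m_i\mathbb Q^d\ne\mathbb Q^d$ by Nakayama's lemma. Hence every $K_i$ also occurs as a quotient of $\mathbb Q^d$.

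**Theorem 1.** *There is a constant $C$ such that, for all $q$, $x$, $n\ge2$ and $u>0$,*
$$\Delta_q(n,x)\ge P(H_n\le\ln q-u)-n^Ce^{-u}.$$

**Remark.** On the logarithmic scale, a critical perpetuity with positive terms behaves like its largest term. This leads to the limit theorems of Rachev and Samorodnitsky [20] and of Hitczenko and Wesołowski [17]. We use that comparison at every place. For $A=2^{\pm1}$, the argument is essentially the lower bound in [16]. Real and $p$-adic places were used together for rational affine walks by Brofferio [3].

*Proof of Theorem 1.* Fix $i$ and drop it from the notation. Let $\kappa=[K:\mathbb Q]$ and $\Pi_k=M_1\cdots M_k$. Let $\Sigma$ consist of the places that are infinite or divide $D$. Outside $\Sigma$ we have $|M|_v=1$.

Take a linear surjection $\varphi:\mathbb Q^d\to K$ with $\varphi(Az)=M\varphi(z)$, scaled so that $\Gamma=\varphi(\mathbb Z[1/D]^d)$ is integral outside $\Sigma$. It sends the uniform distribution modulo $q$ to the uniform distribution on $\Gamma/q\Gamma$, a group of order $q^\kappa$. By (1.2),
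$$\varphi(R_n)=\Pi_n\varphi(x)+z,\qquad |z|_v\le Cn\max_{k<n}|\Pi_k|_v\quad(v\in\Sigma),$$
with $z\in\Gamma$. Here and below, $C$ may change from line to line.

Suppose that the $i$th sum in the definition of $H_n$ is at most $\ln q-u$. Then $|z|_v\le e^{u_v}$ for some integers $0\le u_v\le Cn$ with
$$\sum_{v\in\Sigma}u_v\le\ln q-u+C\ln n.$$
For given $(u_v)$, at most $C\exp(\kappa\sum u_v)$ elements of $K$ satisfy these bounds and are integral outside $\Sigma$ [19, Chapter V, §1]. There are at most $n^C$ possibilities for $(u_v)$ and for $\Pi_n$. So $R_n$ lies in a deterministic set of uniform measure at most $n^Ce^{-u}$. Taking the union of these sets over $i$ proves the theorem. ∎

## 3. The case $H_n>\ln q$ and a single eigenvalue

Here we work in one number field $K$. Let $\omega_1,\dots,\omega_\kappa$ be a basis of $K$ over $\mathbb Q$, and let $\Gamma$ be its $\mathbb Z[1/D]$-span. Let $(M_k,\chi_k)$ be i.i.d. copies of a pair $(M,\chi)$ such that:

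- $M$ takes finitely many values in $K$, satisfies $M\Gamma=\Gamma$, and obeys (A3);
- $\chi\in\{0,1\}$ and $P(\chi=1)>0$.

A time $k$ is *marked* if $\chi_{k+1}=1$. We keep the notation $\Sigma$ and $\Pi_k$. In this section $H_n=\sum_{v\in\Sigma}\max_{k<n}\ln|\Pi_k|_v$.

To describe the characters modulo $q$, embed $K$ diagonally in
$$\mathbb A=\prod_{v\in\Sigma}K_v=(K\otimes\mathbb R)\times\prod_{p\mid D}(K\otimes\mathbb Q_p).$$
With $\{\cdot\}_p$ denoting the $p$-adic fractional part, set
$$\tau(z)=\operatorname{Tr}z_\infty-\sum_{p\mid D}\{\operatorname{Tr}z_p\}_p\pmod 1,\qquad \Gamma^*=\{z\in K:\operatorname{Tr}(z\Gamma)\subset\mathbb Z[1/D]\}.$$
The coordinates $\operatorname{Tr}(z\omega_j)$ identify $\mathbb A$ with $(\mathbb R\times\prod_{p\mid D}\mathbb Q_p)^\kappa$ and $\Gamma^*$ with $\mathbb Z[1/D]^\kappa$. Hence $\mathbb A/\Gamma^*$ is compact. We also have $M\Gamma^*=\Gamma^*$.

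For $z\in K$, the equality $\tau(z)=0$ means that $\operatorname{Tr}z\in\mathbb Z[1/D]$. It follows that the characters of $\Gamma/q\Gamma$ are $z\mapsto e^{2\pi i\tau(yz)}$, with $y$ ranging over $Y_q=q^{-1}\Gamma^*/\Gamma^*$. The function
$$\langle z\rangle=\Big(\sum_{j}\sin^2\pi\tau(z\omega_j)\Big)^{1/2}$$
is continuous, even and subadditive on $\mathbb A/\Gamma^*$. Define
$$\mathcal E(y)=\sum_{k<n,\ k\text{ marked}}\langle y\Pi_k\rangle^2,\qquad Z_{n,q}(c)=\sum_{y\in Y_q}e^{-c\mathcal E(y)}.$$

**Theorem 2.** *Let $c,\varepsilon>0$. With probability tending to $1$ as $n\to\infty$, the inequality $Z_{n,q}(c)\le1+\varepsilon$ holds for every $q$ coprime to $D$ with $\ln q\le H_n-\varepsilon\sqrt n$.*

**Remark.** For $M=2^{\pm1}$, such sums are estimated in [16] by counting changes of binary digits, using the fact that $\Pi_k$ returns to most of its values many times. With three or more independent multipliers, $\Pi_k$ is transient. We use instead that $y\Pi_k$ stays near zero while a random walk stays in a certain polyhedron, and is bounded away from zero near its boundary. The polyhedron depends on $y$, so we need an estimate valid for all polyhedra at once. Step 1 uses a covering argument familiar from the theory of cone points [10], and the sampling in Step 6 is that of $\varepsilon$-nets [14].

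*Proof of Theorem 2.* Let $S_k=(\ln|\Pi_k|_v)_{v\in\Sigma}$. This is a centered random walk. The span $V$ of its steps is non-zero by Kronecker's theorem. Give $V$ the Euclidean structure in which the steps have identity covariance, and let $b$ bound their length.

Call a place $v$ *neutral* if the $v$th coordinate vanishes on $V$, and then put $\lambda_v=0$. Every other coordinate is of the form $\lambda_v\ell_{i(v)}$, where $\lambda_v>0$ and $\ell_1,\dots,\ell_r$ are distinct linear forms of norm one. For $a\in(-\infty,\infty]^r$, put
$$g_a(z)=\max_i(\ell_i(z)-a_i),\qquad z\in V.$$
For an interval $I$ of integers, define the *layer*
$$T(I,a)=\{k\in I:\ k\text{ is marked and }|g_a(S_k)|\le b+1\}.$$

**Step 1.** *Let $W$ be a standard Brownian motion in $V$. Almost surely, the following holds for every $a$. If $g_a(W)$ takes both signs on $[0,1]$, then there are an index $i$ and an open subinterval on which $\ell_j(W)<a_j$ for all $j\ne i$, while $\ell_i(W)-a_i$ takes both signs.*

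We need two facts about open connected Lipschitz cones in a space of dimension $\nu\ge2$. Define $p=p(\mathcal C)>0$ by requiring $p(p+\nu-2)$ to be the first Dirichlet eigenvalue of the spherical section of $\mathcal C$. By [1] and scaling, for $z\in\mathcal C$ and $s_0>0$,
$$P(\delta z+W_s\in\mathcal C\text{ for all }s\le s_0)=O(\delta^{p(\mathcal C)}),\qquad\delta\to0.\tag{3.1}$$
Next, the Friedland–Hayman inequality [12] says that $p(\mathcal C)+p(\mathcal C')\ge2$ for disjoint cones. If $\mathcal C$ is a proper convex polyhedral cone other than a half-space, and $\mathcal C'$ is the complement of its closure, then
$$p(\mathcal C)+p(\mathcal C')>2.\tag{3.2}$$
For $\nu=2$, this reads $\pi/\alpha+\pi/(2\pi-\alpha)>2$, where $\alpha<\pi$ is the angle. For $\nu\ge3$, replace the two sections by complementary caps of the same areas. The section of $\mathcal C$ is not a cap, so the sum strictly decreases, by the Faber–Krahn inequality on the sphere and its equality case [5, Chapter IV]. Now apply [12] to the caps.

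These facts exclude, almost surely, two configurations.

(a) *For a fixed $\mathcal C$ as in (3.2), there is no time $t$ such that $W_s-W_t\in\overline{\mathcal C}$ for all $s$ near $t$ on one side, and $W_s-W_t\notin\mathcal C$ for all $s$ near $t$ on the other.*

We may fix a lower bound for the lengths of the two time intervals. Take a grid of mesh $\gamma$, and put $\delta=\gamma^{1/2}\ln(1/\gamma)$. For small $\gamma$, all increments over times at most $\gamma$ are smaller than $\delta$. Choose $z\in\mathcal C$ at distance at least $3$ from the boundary. Seen from the grid point nearest to $t$, one half of the path stays in $\mathcal C-\delta z$ and the other stays in $\mathcal C'+\delta z$. The halves are independent. By (3.1) and (3.2), the expected number of such grid points is $O(\gamma^{-1}\delta^{p(\mathcal C)+p(\mathcal C')})$, which tends to $0$.

(b) *For a fixed planar wedge $\mathcal C$ of angle less than $\pi$, planar Brownian motion has no times $s<t$ with $W_s=W_t$ and $W[s,t]\subset W_s+\overline{\mathcal C}$.*

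Fix a lower bound for $t-s$, move $s$ and $t$ to the grid, and cut the interval into thirds. The first third and the reversed last third each contribute a factor $O(\delta^{p})$, where $p=p(\mathcal C)>1$. Given these, the middle increment must fall in a disc of radius $2\delta$. The expected number of pairs is therefore $O(\gamma^{-2}\delta^{2p+2})$, which tends to $0$.

Now take a path satisfying (a) and (b) for the finitely many cones and planar projections defined by the $\ell_i$, and such that no $\ell_i(W)$ is constant on an interval. Fix $a$ and write $g=g_a(W)$. Then $g$ does not vanish identically on any interval. Let $F$ be the closed set of times in every neighborhood of which $g$ takes both signs. We have $g=0$ on $F$, and there is a point of $F$ between any two times at which $g$ has opposite signs.

Choose $t\in F\cap(0,1)$ for which the set $\mathcal I=\{i:\ell_i(W_t)=a_i\}$ is as small as possible. On an open interval $J\ni t$, we have $\ell_j(W)<a_j$ for $j\notin\mathcal I$. By minimality, the same set $\mathcal I$ occurs at every point of $F\cap J$. If $|\mathcal I|=1$, we are done.

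Otherwise, consider $\mathcal C=\{\ell_i<0,\ i\in\mathcal I\}$. It is non-empty, because $g$ takes negative values, and it is not a half-space. If $t$ is isolated in $F$, then $g\le0$ on one side of $t$ and $g\ge0$ on the other, contrary to (a).

If $t$ is not isolated, $F\cap J$ contains three points, and $g$ is negative somewhere between the outer two. The component of the complement of $F$ containing such a time has both endpoints in $F\cap J$, and $g\le0$ on it. Any two forms indexed by $\mathcal I$ are linearly independent, since $\mathcal C\neq\emptyset$. Projecting onto the plane they determine contradicts (b).

**Step 2.** *Fix $i$ and $\gamma>0$. With probability tending to $1$, the following holds for every $u$ with*
$$\min_{k\le m}\ell_i(S_k)+\gamma\sqrt m\le u\le\max_{k\le m}\ell_i(S_k)-\gamma\sqrt m.$$
*There are at least $m^{0.45}$ times $k<m$ with $u-b\le\ell_i(S_k)\le u$.*

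By Skorokhod embedding, we may write $\ell_i(S_k)=w(T_k)$, where $w$ is a linear Brownian motion, $T_m/m\to1$, and $|w-w(T_k)|\le b$ on $[T_k,T_{k+1}]$. Each upcrossing of $[u-2b,u+2b]$ by $w$ before $T_m$ gives a different $k<m$ with $\ell_i(S_k)\le u<\ell_i(S_{k+1})$.

Fix a small $\delta>0$. Outside an event whose limiting probability tends to $0$ with $\delta$, we have $(1-\delta)m\le T_m$, and all the levels $u$ lie in $w[0,(1-\delta)m]$ at distance at least $\gamma\sqrt m/2$ from its ends.

At a fixed time, Brownian local time is continuous in the level and positive throughout the interior of the range [18, Corollary 22.18]. Moreover, $2s$ times the number of upcrossings of $[u,u+s]$ converges to it almost surely as $s\to0$, uniformly in $u$ [4]. By scaling, the least of our upcrossing numbers, divided by $\sqrt m$, is bounded away from $0$ in probability. Letting $\delta\to0$ gives the claim.

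**Step 3.** Say that an interval $I$ of $m$ integers is *$\rho$-regular* if, for all $a\in\mathbb R^r$,
$$\min_{k\in I}g_a(S_k)\le-\rho\sqrt m\ \text{ and }\ \max_{k\in I}g_a(S_k)\ge\rho\sqrt m\quad\Longrightarrow\quad|T(I,a)|\ge m^{1/3}.\tag{3.3}$$
*For each $\rho>0$, the probability that $[0,m)$ is $\rho$-regular tends to $1$.*

Call $a\in(-\infty,\infty]^r$ admissible for a continuous path $f:[0,1]\to V$ if $\min g_a(f)\le-\rho/2$ and $\max g_a(f)\ge\rho/2$. Let $\mathcal U_L$ be the set of paths with the following property. For every admissible $a$, there are an index $i$ and a closed interval with endpoints in $2^{-L}\mathbb Z$ on which $\ell_j(f)<a_j$ for $j\ne i$, while $\ell_i(f)-a_i$ takes values above $2^{-L}$ and below $-2^{-L}$.

Admissibility is a closed condition on $(f,a)$, and for bounded $f$ it confines $a$ to a compact set. The conclusion is an open condition. Hence $\mathcal U_L$ is open and, by Step 1 and compactness, $P(W\in\mathcal U_L)\uparrow1$.

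Apply Donsker's theorem to $\mathcal U_L$, apply Step 2 to each of the finitely many indices and intervals, and then let $L\to\infty$. With probability tending to $1$, every $a$ admissible for the rescaled walk has at least $m^{2/5}$ times $k<m$ with $-b\le g_a(S_k)\le0$.

For fixed $a$, the marks at successive such times are independent copies of $\chi$. The probability that there are $m^{2/5}$ such times, but fewer than $m^{1/3}$ marked ones, is thus at most $\exp(-c'm^{2/5})$ for large $m$ and some $c'>0$. Take a union bound over integer vectors $a$ with $|a_i|\le2bm+1$.

Finally, let $a$ satisfy the hypothesis of (3.3). Then $a_i\ge-bm$. Replacing $a_i$ by $\min(a_i,2bm)$ changes $g_a(S_k)$ only where it remains at most $-bm$. Rounding the coordinates then changes it by at most $1$. This proves (3.3).

**Step 4.** We next join a bounded scale to the scale $n$. Call an interval $I$ of $m$ integers, with first point $k'$, *good* if it is $\rho$-regular and
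$$\max_{k\in I}\ell_i(S_k-S_{k'})\ge3\rho\sqrt m\qquad\text{for every }i.\tag{3.4}$$
Fix $\rho$ small and then $m_0$ large, so that each interval of length at least $m_0$ is good with probability at least $0.9$. One more lower bound on $m_0$ will be imposed in Step 6.

Every interval of length $m_0$ is called *rooted*. An interval of length $2^jm_0$, $j\ge1$, is rooted if it is good and one of its halves is rooted. Disjoint intervals are rooted independently. The probabilities $f_j$ of not being rooted satisfy $f_0=0$ and $f_j\le0.1+f_{j-1}^2$. Thus $f_j\le0.2$ for all $j$.

Let $N\ge2$ be an integer. Choose $\rho'>0$ with
$$\rho'\le2\rho/\sqrt{2N},\qquad \rho'\sum_v\lambda_v\le\varepsilon/2.$$
For large $n$, take $j$ with $n/(2N)<2^jm_0\le n/N$, and consider the first $N$ consecutive intervals of length $2^jm_0$. Let $\Omega_n$ be the event that:

- at least $N/2$ of these intervals are rooted;
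- $[0,n)$ is $\rho'$-regular;
- $[0,n)$ contains at least $\sqrt n$ marked times.

By Chebyshev's inequality and Step 3,
$$\liminf_{n\to\infty}P(\Omega_n)\ge1-3/N.\tag{3.5}$$

From now on we work on $\Omega_n$, with $n$ large and $\ln q\le H_n-\varepsilon\sqrt n$. Each of the rooted intervals above is the member $I_j$ of a *chain*
$$I_0\subset I_1\subset\dots\subset I_j\subset I_{j+1}=[0,n),$$
in which, for $1\le s\le j$, the interval $I_s$ is good and $I_{s-1}$ is one of its halves. Write $m_s=|I_s|$, so that $m_s\ge2^sm_0$. Call $k_0=\min I_0$ the *root*.

*If $g_a(S_{k_0})\le-2\rho\sqrt{m_0}$ and $|T(I_s,a)|<m_s^{1/3}$ for $1\le s\le j+1$, then*
$$g_a(S_k)<\rho'\sqrt n\qquad\text{for all }k<n.\tag{3.6}$$

To see this, suppose that $1\le s\le j$ and that $g_a(S_k)\le-2\rho\sqrt{m_{s-1}}$ somewhere in $I_{s-1}$. This value is below $-\rho\sqrt{m_s}$, so (3.3) forces $g_a(S_k)<\rho\sqrt{m_s}$ throughout $I_s$. By (3.4), $g_a(S_k)\le-2\rho\sqrt{m_s}$ at the first point of $I_s$. By induction we reach a value at most $-2\rho\sqrt{m_j}\le-\rho'\sqrt n$. Regularity of $[0,n)$ now gives (3.6).

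**Step 5.** *There are $\eta>0$, independent of $m_0$, and a neighborhood $U$ of zero in $\mathbb A/\Gamma^*$, both independent of $N$, $n$ and $q$, with the following property. For any chain and any non-zero $y\in Y_q$ with $y\Pi_{k_0}\in U$, there are $a$ and $s\ge1$ such that*
$$|T(I_s,a)|\ge m_s^{1/3},\qquad\langle y\Pi_k\rangle\ge\eta\quad\text{for all }k\in T(I_s,a).\tag{3.7}$$

Put $C_0=\exp((b+1)\max_v\lambda_v)$. We first find positive numbers $\theta_v$ and $\eta$ such that, for $z\in\mathbb A$,
$$C_0^{-1}\le\max_{v\in\Sigma}|z|_v/\theta_v\le C_0\quad\Longrightarrow\quad\langle z\rangle\ge\eta.\tag{3.8}$$
For a finite place $v$ over $p$, take $\theta_v$ so large that $|z|_v\ge\theta_v/C_0$ forces $\operatorname{Tr}(z_p\omega_i)\notin\mathbb Z_p$ for some $i$. The upper bound in (3.8) makes the total $p$-adic contribution to each $\tau(z\omega_i)$ a multiple of $1/L$, for a fixed integer $L$. At the infinite places, take $\theta_v$ so small that the upper bound gives $|\operatorname{Tr}(z_\infty\omega_i)|\le1/(2L)$.

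The distance of $\tau(z\omega_i)$ from the integers is then at least $|\operatorname{Tr}(z_\infty\omega_i)|$. It is at least $1/(2L)$ if the contribution of some prime is non-zero, because different primes cannot cancel. Since $\max_i|\operatorname{Tr}(z_\infty\omega_i)|$ is a norm on $K\otimes\mathbb R$, (3.8) follows.

Let $U$ be the image of $\{z:|z|_v\le\delta,\ v\in\Sigma\}$, where $0<\delta\le\min_v\theta_v\exp(-2\lambda_v\rho\sqrt{m_0})$. Our $y$ has a non-zero representative $z\in q^{-1}\Gamma^*$ with $|z\Pi_{k_0}|_v\le\delta$ for all $v\in\Sigma$. Set
$$a_i=\min_{v:\,i(v)=i}\lambda_v^{-1}\ln(\theta_v/|z|_v).$$
Then
$$g_a(S_k)=\max_{v:\,\lambda_v>0}\lambda_v^{-1}\ln(|z\Pi_k|_v/\theta_v),$$
and in particular $g_a(S_{k_0})\le-2\rho\sqrt{m_0}$. At a neutral place, $|z\Pi_k|_v\le\delta\le\theta_v$ for all $k$. So (3.8) gives $\langle y\Pi_k\rangle\ge\eta$ on every $T(I_s,a)$.

If all these layers were too small, (3.6) would give
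$$\ln|z|_v+\max_{k<n}\ln|\Pi_k|_v\le\ln\theta_v+\lambda_v\rho'\sqrt n,\qquad v\in\Sigma.$$
A fixed integer multiple of $qz$ is integral outside $\Sigma$. The product formula therefore gives $\sum_{v\in\Sigma}\ln|z|_v\ge-\ln q-O(1)$. Summing over $v$, we obtain $H_n\le\ln q+\varepsilon\sqrt n/2+O(1)$, which is impossible for large $n$.

**Step 6.** By compactness, $\mathbb A/\Gamma^*$ has a partition into finitely many cells, say $C_1$, such that the difference of two points in one cell lies in $U$. It has a second partition, into $C_2$ cells, for which such differences satisfy $\langle\cdot\rangle<\eta$. The number $C_2$ does not depend on $m_0$. We claim that
$$Z_{n,q}(c/2)\le3C_1.\tag{3.9}$$

Fix a chain. For $s\ge1$, let $\mathcal T_s$ be the family of layers $T(I_s,a)$ with at least $m_s^{1/3}$ elements. A layer is determined by the position of each $a_i$ among the numbers $\ell_i(S_k)\pm(b+1)$, $k\in I_s$. Thus $|\mathcal T_s|\le(4m_s+1)^r$.

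Given $y\in Y_q$, call a marked time $k<n$ *bad* if $\langle y\Pi_k\rangle\ge\eta/2$. The number $\beta$ of bad times is at most $4\mathcal E(y)/\eta^2$. There is a set $J_s(y)\subset I_s$ that meets every member of $\mathcal T_s$ at least half of whose elements are bad, and satisfies
$$|J_s(y)|\le C\beta\,m_s^{-1/3}\ln m_s,\tag{3.10}$$
with $C$ depending only on $r$. Indeed, if there is no such member, take the empty set. Otherwise $2\beta m_s^{-1/3}\ge1$, and a uniformly chosen bad time in $I_s$ belongs to any given such member with probability at least $m_s^{1/3}/(2\beta)$. Hence $\lceil2\beta m_s^{-1/3}\ln(2|\mathcal T_s|)\rceil$ independent choices meet all of them with positive probability.

Define the *signature* of $y$ to consist of:

- the cell of $y\Pi_{k_0}$ in the first partition;
- the sets $J_s(y)$;
- the cells of $y\Pi_k$, $k\in J_s(y)$, in the second partition.

The signature determines $y$. For suppose that $y\ne y'$ share a signature. By Step 5, $\langle(y-y')\Pi_k\rangle\ge\eta$ throughout some $T\in\mathcal T_s$. At least half of $T$ is then bad for $y$, or at least half is bad for $y'$. So $T$ contains a point $k$ of $J_s(y)=J_s(y')$. At this point $\langle(y-y')\Pi_k\rangle<\eta$, a contradiction.

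Give a signature the weight $\prod_s(C_2m_s^2)^{-|J_s|}$. The total weight of all possible signatures is at most
$$C_1\prod_{s\ge1}(1+m_s^{-2})^{m_s}\le3C_1.$$
By (3.10), minus the logarithm of the weight of the signature of $y$ is at most
$$\frac{4C}{\eta^2}\,\mathcal E(y)\sum_{s\ge1}m_s^{-1/3}\ln m_s\,\ln(C_2m_s^2).$$
Since $m_s\ge2^sm_0$, this is at most $c\mathcal E(y)/2$, provided $m_0$ was chosen large enough in terms of $c$, $r$, $\eta$ and $C_2$. This proves (3.9).

**Step 7.** It remains to show that every non-zero $y\in Y_q$ satisfies
$$\mathcal E(y)\ge N\eta^2/(2C_1^2).\tag{3.11}$$
One of the rooted intervals in the definition of $\Omega_n$ contributes at most $2\mathcal E(y)/N$ to $\mathcal E(y)$. Take a chain through it. By the pigeonhole principle, $ly\Pi_{k_0}\in U$ for some integer $1\le l\le C_1$.

Suppose first that $ly\ne0$. Step 5 and subadditivity give a layer $T(I_s,a)$, with at least $m_s^{1/3}$ elements, on which $\langle y\Pi_k\rangle\ge\eta/C_1$. If $s\le j$, then $2\mathcal E(y)/N\ge\eta^2/C_1^2$. If $s=j+1$, then $\mathcal E(y)\ge n^{1/3}\eta^2/C_1^2$.

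Suppose next that $ly=0$. Each $y\Pi_k$ is a non-trivial character of $\Gamma/q\Gamma$, and the $\omega_i$ generate this group. So some $\tau(y\Pi_k\omega_i)$ is a non-zero multiple of $1/l$ modulo $1$. Thus $\langle y\Pi_k\rangle\ge2/C_1$ for all $k$, and $\mathcal E(y)\ge4\sqrt n/C_1^2$.

In all cases (3.11) holds for large $n$. Together with (3.9), it yields
$$Z_{n,q}(c)-1\le3C_1\exp\big(-cN\eta^2/(4C_1^2)\big).$$
This is at most $\varepsilon$ for all large $N$. Letting $N\to\infty$ in (3.5) finishes the proof. ∎

## 4. The case $n\sim t(\ln q)^2$ and general commuting multipliers

We return to (1.1), with $H_n$ and $H$ given by (1.3). Write $\Psi(t)=P(H<t^{-1/2})$.

**Theorem 3.** *Assume (A1)–(A3).*

*(i) The function $\Psi$ is continuous and decreases strictly from $1$ to $0$ on $(0,\infty)$.*

*(ii) After $D$ is replaced by a suitable multiple, the following holds. If $q\to\infty$ through integers coprime to $D$ and $n/(\ln q)^2\to t\in(0,\infty)$, then*
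$$\max_x|\Delta_q(n,x)-\Psi(t)|\longrightarrow0.$$

*(iii) No change of $D$ is needed if $A$ and $B$ are independent and the differences of the values of $B$ generate $\mathbb Z[1/D]^d$ as a $\mathbb Z[1/D]$-module.*

**Remarks.** (1) The time at which the distance falls below $\varepsilon\in(0,1)$ is asymptotic to $\Psi^{-1}(\varepsilon)(\ln q)^2$. The constant depends on $\varepsilon$, so cutoff fails along every sequence of admissible moduli. Unlike in [9], no exceptional set of moduli has to be removed.

(2) Let $d=1$, let $A$ be uniform on $\{2,\frac12,3,\frac13\}$, and let $B=\pm1$ be an independent sign. The theorem holds for all $q$ coprime to $6$, with
$$H=\max_{[0,1]}(w_2+w_3)-\min_{[0,1]}w_2-\min_{[0,1]}w_3.$$
Here $w_2$ and $w_3$ are independent Brownian motions with variances $(\ln2)^2/2$ and $(\ln3)^2/2$.

(3) If some $M^{(i)}$ is almost surely a root of unity, then $H_n=0$. Theorem 1 then shows that mixing takes at least a positive power of $q$ steps.

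*Proof of Theorem 3.* By Kronecker's theorem, for each $i$ some $W_{i,v}$ is non-degenerate, so $H>0$ almost surely. Also, $H$ is a continuous, positively homogeneous functional of the path. The support theorem for Brownian motion therefore shows that it charges every open subinterval of $(0,\infty)$.

To exclude atoms, let $H(s)$ be the same functional on $[0,s]$. Almost surely, $H(\cdot)$ is constant near almost every $s$. For $u>0$, the set $\{s:H(s)=u\sqrt s\}$ thus has measure zero. Scaling and Fubini's theorem give $P(H=u)=0$. This proves (i).

Theorem 1 with $u=\sqrt{\ln q}$, together with $H_n/\sqrt n\overset d\to H$, gives
$$\liminf\min_x\Delta_q(n,x)\ge\Psi(t).$$

For the upper bound, we first reduce to the situation in which
$$\text{for some value }A_*\text{ of }A,\text{ the law of }B\text{ given }A=A_*\text{ is not carried by an affine hyperplane.}\tag{4.1}$$
Consider pairs of compositions of the maps $z\mapsto Az+B$ that have the same length and the same linear part. Let $F$ be the span of the differences of their translation parts. It is invariant under the values of $A$.

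List the values of $(A,B)$ as $(A_\alpha,B_\alpha)$. Comparing the two orders of composition gives
$$(I-A_\beta)B_\alpha\equiv(I-A_\alpha)B_\beta\pmod F.$$
No $M^{(i)}$ is identically $1$, so some rational combination $T=\sum c_\alpha(I-A_\alpha)$ is invertible. For $z=T^{-1}\sum c_\alpha B_\alpha$ we get $(I-A_\beta)z\equiv B_\beta\pmod F$ for every $\beta$. Thus $z+F$ is an invariant affine subspace, and (A2) gives $F=\mathbb Q^d$.

We can therefore choose successively $d$ such pairs, with linear parts $G_j$ and differences $u_j$, so that the vectors $G_1\cdots G_{j-1}u_j$ are linearly independent. Composing one map from each pair shows that (4.1) holds for the $l$-step chain, for some $l$. This chain satisfies (A1) and (A3), and its variable $H$ is distributed as $\sqrt l\,H$. Since $\Delta_q(n,x)\le\Delta_q(l\lfloor n/l\rfloor,x)$, it suffices to prove the upper bound under (4.1).

Let $\mathcal L$ be the lattice generated by the differences of the values of $B$ given $A=A_*$. Enlarge $D$ so that $\mathcal L$ spans $\Lambda=\mathbb Z[1/D]^d$ over $\mathbb Z[1/D]$. In the setting of (iii), neither the reduction nor the enlargement is needed.

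Take a composition series $0=F_0\subset\dots\subset F_m=\mathbb Q^d$ of $\mathcal A$-modules, and a basis $e_1,\dots,e_d$ of $\mathcal L$ adapted to it. Mark the time $k$ if $A_{k+1}=A_*$. For a homomorphism $y:\Lambda/q\Lambda\to\mathbb R/\mathbb Z$, put
$$\mathcal E_s(y)=\sum_{k<n,\ k\text{ marked}}\ \sum_{e_j\in F_s\setminus F_{s-1}}\sin^2\pi y(A_{[k]}e_j).$$

Given $A_1,\dots,A_n$, the summands in (1.2) are independent. At a marked time, the squared modulus of the Fourier coefficient of the summand is
$$1-2E\sin^2\pi y\big(A_{[k]}(B'-B'')\big),$$
where $B'$ and $B''$ are independent with the conditional law in (4.1). Each $e_j$ is an integer combination of values of $B'-B''$. By subadditivity of $|\sin|$, the last expression is at most $\exp(-c\sum_j\sin^2\pi y(A_{[k]}e_j))$, for a fixed $c>0$. By the Cauchy–Schwarz inequality and Parseval's identity, the distance $\widetilde\Delta$ of the conditional law of $R_n$ from uniformity satisfies
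$$1+4\widetilde\Delta^2\le\sum_y\prod_{s=1}^me^{-c\mathcal E_s(y)}.\tag{4.2}$$

The quantity $\mathcal E_s(y)$ depends only on the restriction of $y$ to $\Lambda\cap F_s$. Put $\Gamma_s=(\Lambda\cap F_s)/(\Lambda\cap F_{s-1})$. Once the restriction to $\Lambda\cap F_{s-1}$ is fixed, its extensions to $\Lambda\cap F_s$ form a coset of the character group of $\Gamma_s/q\Gamma_s$.

The function $u\mapsto e^{-c\sin^2\pi u}$ has non-negative Fourier coefficients, and hence so does $e^{-c\mathcal E_s}$. Its sum over a coset is therefore at most its sum over the subgroup. The latter is the sum $Z_{n,q}(c)$ of Section 3 for the field $F_s/F_{s-1}$, with the images of the $e_j$ as its basis. Call it $Z^{(s)}$. Summing in (4.2) successively for $s=m,\dots,1$, we obtain
$$1+4\widetilde\Delta^2\le\prod_{s=1}^mZ^{(s)}.$$

Since $\Delta_q(n,x)\le E\widetilde\Delta$, Theorem 2 gives, uniformly in $x$,
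$$\Delta_q(n,x)\le P(H_n<\ln q+\varepsilon\sqrt n)+\big((1+\varepsilon)^d-1\big)^{1/2}+o(1).$$
The probability on the right tends to $P(H<t^{-1/2}+\varepsilon)$. Letting $\varepsilon\to0$ proves (ii) and (iii). ∎

## 5. The case $A=G^{\pm1}$

Let $G$ be a non-singular $d\times d$ integer matrix with no root of unity among its eigenvalues. Let $D=|\det G|$, and let $h>0$ be the least Weil height of an eigenvalue of $G$.

**Theorem 4.** *Let $A$ equal $G$ or $G^{-1}$, each with probability $1/2$. Let $B$ be independent of $A$, with finitely many values in $\mathbb Z^d$ whose differences generate the module $\mathbb Z[1/D]^d$. If $q\to\infty$ through integers coprime to $D$ and $n\sim t(\ln q/h)^2$ with $t>0$, then, uniformly in $x$,*
$$\Delta_q(n,x)\longrightarrow\sum_{k=1,3,5,\dots}\Big(8t+\frac8{\pi^2k^2}\Big)e^{-\pi^2k^2t/2}.\tag{5.1}$$

**Remark.** For $G=2$, with $B$ uniform on $\{-1,1\}$ or on $\{-1,0,1\}$, these are the chains of Diaconis and Hildebrand. Thus (5.1) holds along all odd $q$ at time $t(\log_2q)^2$, and there is no cutoff. The case $d=2$ is the matrix problem of [16]. The series is the probability that the range of Brownian motion on $[0,t]$ is less than $1$, a law found by Feller [11]. A similar obstruction to cutoff, the cover time, is known for the lamplighter walk on a cycle [13].

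*Proof of Theorem 4.* Assumptions (A1) and (A3) are clear. The direction of an invariant affine subspace contains all differences of values of $B$, so (A2) holds too.

Let $\vartheta_i$ be the eigenvalues of $G$. We may take $W_{i,v}=w\ln|\vartheta_i|_v$, with a single standard Brownian motion $w$. By the product formula,
$$\sum_v\max_{[0,1]}W_{i,v}=h(\vartheta_i)\Big(\max_{[0,1]}w-\min_{[0,1]}w\Big).$$
Theorem 3 and Brownian scaling show that the limit is $P(\mathcal R_t<1)$, where $\mathcal R_t$ is the length of $w[0,t]$. The eigenfunction expansion for Brownian motion killed on leaving $(0,u)$ gives
$$E(u-\mathcal R_t)^+=\int_0^uP\big(z+w[0,t]\subset(0,u)\big)\,dz=\sum_{k\text{ odd}}\frac{8u}{\pi^2k^2}e^{-\pi^2k^2t/(2u^2)}.$$
Differentiating at $u=1$ yields (5.1). ∎
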